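\documentclass[prd,aps,preprintnumbers,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}
\title{Isolating the pion in three-point correlators\\
of pseudoscalar and axial currents at large momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the behaviour at large momentum transfer $Q^2$ of the Borel-transformed correlators
$\langle PVP\rangle$, $\langle AVP\rangle$, and $\langle AVA\rangle$ of the pseudoscalar ($P$), axial ($A$), and
electromagnetic ($V$) currents. Starting from collinear factorization, we show that each of them tends to the pion
form factor times a product of two 2-point sum rules. In the chiral limit the pion then saturates
$\langle PVP\rangle$ for every Borel mass, and the correlator tends to
$32\pi\alpha_s\langle\bar\psi\psi\rangle^2/Q^2$; no vacuum-saturation hypothesis is involved. All other states are
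suppressed by $\alpha_s^{50/81}(Q)$, and this exponent is optimal. The coefficient is 36 times the one known from the
local operator product expansion. We show that the two numbers are limiting values of a single analytic function
generated by evolution. The limit of $\langle AVP\rangle$ is governed by the quark condensate and not, as had been
proposed, by the mixed condensate. For $\langle AVA\rangle$ we obtain the three-loop $1/Q^2$ term of the double
spectral density, and show that the effective threshold of the local-duality sum rule has the same value at
$Q^2=\infty$ as at $Q^2=0$.
\end{abstract}
\maketitle

\section{Introduction}
In QCD sum rules \cite{svz,isnr} the pion may be interpolated by either of the currents
$j^5_\alpha=\bar d\gamma_\alpha\gamma_5u$ and $j^5=i\bar d\gamma_5u$. For $m_u=m_d=m$ they are related by
$\partial^\alpha j^5_\alpha=2m\,j^5$, and their couplings are
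\begin{eqnarray}
\langle0|j^5_\alpha|\pi(p)\rangle=if_\pi p_\alpha,\qquad
\langle0|j^5|\pi(p)\rangle=\frac{f_\pi m_\pi^2}{2m}\;\xrightarrow[m\to0]{}\;\frac{\Sigma}{f_\pi},\qquad
\Sigma\equiv-2\langle\bar\psi\psi\rangle .
\end{eqnarray}
Whichever current is chosen, the electromagnetic form factor extracted with it has to obey the law of perturbative QCD
(pQCD) \cite{er,lb}
\begin{eqnarray}
\label{pqcd}
F_\pi(Q^2)\to\frac{8\pi\alpha_s(Q)f_\pi^2}{Q^2},\qquad Q^2=-q^2\to\infty .
\end{eqnarray}

Lucha and Melikhov \cite{lm} asked how this law is encoded in the operator product expansion (OPE) of the 3-point
correlators. Their analysis left one question open for each correlator.

(i) The perturbative double spectral density of $\langle PVP\rangle$ has no $1/Q^2$ term through two loops \cite{boP}.
Reference \cite{lm} found such a term in the four-quark condensate contribution, equal under vacuum saturation to
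$\frac{8\pi}{9}\alpha_s\langle\bar\psi\psi\rangle^2/Q^2$. The pion double pole, however, requires $32\pi$ in place of
$8\pi/9$. The difference was ascribed to other hadrons, from which the pion could not be separated.

(ii) For $\langle AVP\rangle$ the pion was associated with an uncalculated radiative correction to the coefficient of the
mixed condensate $\langle\bar\psi\sigma G\psi\rangle$. Again it could not be separated from other states.

(iii) For $\langle AVA\rangle$ the local-duality sum rule with the two-loop spectral density \cite{boA} was seen to
reproduce Eq.~(\ref{pqcd}). It was later stressed \cite{blm} that no condition was known which guarantees this when
the same duality interval is used in the 2- and 3-point correlators. The subsequent analyses \cite{blm,balm} work at two
loops, with different effective thresholds at $Q^2=0$ and $Q^2=\infty$.

The OPE of 3-point functions has since been extended to the $O(\alpha_s)$ coefficient of the quark condensate \cite{jm}
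and to a systematic treatment of higher condensates \cite{kkn}. These calculations concern the region where all three
virtualities are large. That such constraints can conflict with the large-$Q^2$ behaviour of form factors in models with
finitely many resonances was shown in Ref.~\cite{bglp}. As far as we know, questions (i)--(iii) have not been answered.

In this paper we answer them by taking $Q^2\to\infty$ at fixed Borel mass. Our central result is that, in the chiral
limit and for any Borel mass, the full doubly Borel-transformed $\langle PVP\rangle$ correlator obeys
\begin{eqnarray}
\label{main}
\Gamma_{PP}(Q^2)=\frac{4\langle\bar\psi\psi\rangle^2}{f_\pi^2}F_\pi(Q^2)\left[1+O\!\left(\alpha_s^{50/81}(Q)\right)\right].
\end{eqnarray}
Numbers are given for three light flavours, $\beta_0=9$ and $C_F=4/3$.

Two known ingredients enter. One is leading-power collinear factorization \cite{er,lb,scet}, whose use in Green
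functions of currents goes back to Efremov and Radyushkin. We take it as established, so our results have the same
standing as Eq.~(\ref{pqcd}). The other is the correlator of a twist-two operator with the pseudoscalar current,
studied by Radyushkin \cite{rad}. He noted that excited pseudoscalars have distribution amplitudes of zero norm (see
also Ref.~\cite{li}) and that their sum with the pion amplitude concentrates at the end points. The closest precedent for
our treatment of the axial channel is the large-$Q^2$ limit of the light-cone sum rule of Braun, Khodjamirian, and
Maul \cite{bkm}, in which one pion is on shell from the start.

Section \ref{ii} prepares the 2-point functions and their evolution. In Sec.~\ref{iii} we express the 3-point
correlators through them and treat $\langle PVP\rangle$, $\langle AVP\rangle$, and $\langle AVA\rangle$ in turn. The
results are collected in Sec.~\ref{iv}.

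\section{\label{ii}Two-point functions and their conformal harmonics}
Let $z$ be a lightlike vector and $H$ a state of one or several hadrons with total momentum $p$. Its twist-two amplitude
$\Phi_H$, renormalized at the scale $\mu$, is defined by
\begin{eqnarray}
\label{op}
\langle0|\bar d(0)\,z^\alpha\gamma_\alpha\gamma_5\,[0,tz]\,u(tz)|H\rangle
=i(zp)\int_0^1dx\,e^{-itx(zp)}\,\Phi_H(x;\mu),
\end{eqnarray}
where $[0,tz]$ is a Wilson line. For the pion, $\Phi_\pi=f_\pi\varphi_\pi$ with $\int_0^1dx\,\varphi_\pi=1$. The
correlators of this operator with $J_P=j^5$ and $J_A=-iz^\alpha j^5_\alpha/(zp)$ have the spectral densities
\begin{eqnarray}
\label{rho}
\rho^X(x,s;\mu)=\sum_H(2\pi)^3\delta^4(p-p_H)\,\Phi_H(x;\mu)\,\langle H|J_X^\dagger(0)|0\rangle,
\qquad s=p^2,\quad X=A,P .
\end{eqnarray}
They are real by time reversal and symmetric under $x\leftrightarrow\bar x\equiv1-x$ by $G$ parity. The current $j^5$ and
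the condensate are normalized at one fixed scale throughout; $\mu$ refers only to the operator (\ref{op}).

We smear the densities with the usual sum-rule weight,
\begin{eqnarray}
\label{weight}
R^X(x;\mu)=\int ds\,w(s)\rho^X(x,s;\mu),\qquad w(s)=e^{-s/M^2}\theta(s_c-s).
\end{eqnarray}
Either the Borel mass $M$ or the cut $s_c$, but not both, may be infinite. The harmonics of a symmetric function $f(x)$
are defined by
\begin{eqnarray}
\label{harm}
f(x)=6x\bar x\sum_nf_n\,C_n^{3/2}(2x-1),\qquad
f_n=\frac{2(2n+3)}{3(n+1)(n+2)}\int_0^1dx\,C_n^{3/2}(2x-1)f(x).
\end{eqnarray}
All sums over harmonics run over even $n\ge0$. One has $\int_0^1dx\,f=f_0$ and $\int_0^1dx\,f/x=3\sum_nf_n$. The
harmonics of $\varphi_\pi$ are the Gegenbauer moments $a_n$, with $a_0=1$.

\subsection{\boldmath $\langle AP\rangle$}
At $t=0$ the operator (\ref{op}) is the axial current. Hence $\rho_0^P$ is the spectral density of the amplitude $\Pi$ in
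\begin{eqnarray}
i\int d^4y\,e^{ipy}\langle T(j^5_\alpha(y)j^{5\dagger}(0))\rangle=ip_\alpha\Pi(p^2),\qquad
p^2\,\Pi(p^2)=-\Sigma+2m\,\Pi_5(p^2).
\end{eqnarray}
The second relation is the chiral Ward identity \cite{svz,lm}, $\Pi_5$ being the $\langle PP\rangle$ correlator. For $m>0$
it gives $\rho_0^P=2m\,{\rm Im}\,\Pi_5(s)/(\pi s)$. For $m=0$ it gives, exactly and for every weight,
\begin{eqnarray}
\label{ward}
\rho_0^P(s)=\Sigma\,\delta(s),\qquad R_0^P=\Sigma .
\end{eqnarray}

The higher harmonics are not fixed by symmetry, but for $s_c=\infty$ and large $M$ each of them has an OPE. For $m=0$
chirality makes the perturbative term vanish to all orders, so the expansion begins with the quark condensate. At tree
level the quark or the antiquark is taken from the vacuum with zero momentum. With the normalization (\ref{ward}) this
gives \cite{rad}
\begin{eqnarray}
\label{deltas}
R^P(x;\mu=M)\to\frac{\Sigma}{2}\left[\delta(x)+\delta(\bar x)\right].
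\end{eqnarray}
Since $C_n^{3/2}(1)=(n+1)(n+2)/2$, the precise statement is that, at fixed $n$,
\begin{eqnarray}
\label{RnP}
R_n^P(\mu=M)=\frac{2n+3}{3}\,\Sigma\left[1+O(\alpha_s(M))\right].
\end{eqnarray}
The mixed condensate appears among the $1/M^2$ corrections to the harmonics $n\ge2$. By Eq.~(\ref{ward}) it is absent for
$n=0$.

\subsection{\boldmath $\langle AA\rangle$}
The density $\rho_0^A=f_\pi^2\delta(s-m_\pi^2)+\cdots$ belongs to the $p_\alpha p_\beta$ structure of $\langle AA\rangle$.
Thus $R_0^A$ is the quantity which enters the standard sum rule for $f_\pi$. For $m=0$ and $s_c=\infty$ \cite{svz},
\begin{eqnarray}
\label{svzsr}
R_0^A=\frac{M^2}{4\pi^2}\left(1+\frac{\alpha_s(M)}{\pi}+\cdots\right)
+\frac{\langle\alpha_sGG\rangle}{12\pi M^2}+O(1/M^4).
\end{eqnarray}
The $x$ dependence of the massless perturbative density is known in the $\overline{\rm MS}$ scheme \cite{rhopert}:
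\begin{eqnarray}
\label{rhopert}
\rho^A_{\rm pert}(x,s)=\frac{3x\bar x}{2\pi^2}
\left[1+\frac{\alpha_s}{3\pi}\left(5-\frac{\pi^2}{3}+\ln^2\frac{\bar x}{x}\right)+O(\alpha_s^2)\right].
\end{eqnarray}
No $\ln(s/\mu^2)$ occurs at this order, because $x\bar x$ does not evolve at one loop. Differentiating the Euler beta
function gives $\int_0^1dx\,(x\bar x)^{k-1}\ln^2(\bar x/x)=2B(k,k)\psi'(k)$. For $k=1,2,3$ this equals $\pi^2/3$,
$(\pi^2/3-2)/6$, and $(\pi^2/3-5/2)/30$. With $C_2^{3/2}(2x-1)=6-30x\bar x$ we find, to order $\alpha_s$,
\begin{eqnarray}
\label{moments}
\rho^A_{0,\rm pert}=\frac{1}{4\pi^2}\left(1+\frac{\alpha_s}{\pi}\right),\qquad
\rho^A_{2,\rm pert}=\frac{1}{4\pi^2}\,\frac{7\alpha_s}{18\pi},\qquad
\int_0^1\frac{dx}{x}\rho^A_{\rm pert}=\frac{3}{4\pi^2}\left(1+\frac{5\alpha_s}{3\pi}\right).
\end{eqnarray}

\subsection{Evolution}
The evolution equation \cite{er,lb} is a property of the operator (\ref{op}), so it holds for $R^X$ as it does for
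$\varphi_\pi$. It is triangular in the harmonics:
\begin{eqnarray}
\label{erbl}
\frac{df_n}{d\ln\mu^2}&=&-\sum_{k\le n}\gamma_{nk}f_k,\qquad
\gamma_{nk}=\frac{C_F\alpha_s}{\pi}h_n\delta_{nk}+O(\alpha_s^2),\nonumber\\
h_n&=&\psi(n+2)+\gamma_E-\frac34-\frac{1}{2(n+1)(n+2)} .
\end{eqnarray}
The axial current is not renormalized, so $\gamma_{00}=0$ to all orders. We now split off the part of $R^X$ that has the
shape of the pion amplitude:
\begin{eqnarray}
\label{split}
R^X(x;\mu)=R_0^X\,\varphi_\pi(x;\mu)+\chi^X(x;\mu).
\end{eqnarray}
The pion state drops out of $\chi^X$. Moreover, $\chi^X$ solves Eq.~(\ref{erbl}) with $\chi_0^X=0$ at every scale, so
that nothing feeds it from the harmonic $n=0$. Taking $\alpha_s$ as the variable, we have
\begin{eqnarray}
\alpha_s\frac{d\chi_n}{d\alpha_s}=\nu_n\chi_n+\sum_{2\le k\le n}O(\alpha_s)\,\chi_k,\qquad
\nu_n=\frac{4C_Fh_n}{\beta_0},\qquad \nu_2=\frac{50}{81},\quad\nu_4=\frac{364}{405}.
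\end{eqnarray}
The exponents $\nu_n$ increase with $n$, and $\nu_4<2\nu_2<1+\nu_2$. Solving the equations successively from a fixed
scale $\mu_0$ gives, for $Q\to\infty$,
\begin{eqnarray}
\label{decay}
\chi_2(Q)=\chi_2(\mu_0)\left(\frac{\alpha_s(Q)}{\alpha_s(\mu_0)}\right)^{\nu_2}\left[1+O(\alpha_s(\mu_0))\right],
\qquad \chi_{n\ge4}(Q)=O\!\left(\alpha_s^{\nu_4}(Q)\right).
\end{eqnarray}

The sum over $n$ does not spoil these estimates. The leading logarithms are summed by
\begin{eqnarray}
\label{tau}
f_n(Q)=e^{-\tau h_n}f_n(\mu_0),\qquad \tau=\frac{4C_F}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(Q)} .
\end{eqnarray}
A distribution supported in $[0,1]$ has finite order, so $\chi_n(\mu_0)=O(n^N)$ for some $N$. As $h_n=\ln n+O(1)$, we get
for $\tau\ge\tau_0>N+1$
\begin{eqnarray}
\label{tail}
\sum_{n\ge4}|\chi_n(Q)|\le e^{-(\tau-\tau_0)h_4}\sum_{n\ge4}|\chi_n(\mu_0)|e^{-\tau_0h_n}=O\!\left(\alpha_s^{\nu_4}(Q)\right).
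\end{eqnarray}
Higher orders in $\alpha_s$ are treated harmonic by harmonic, as in the derivation of Eq.~(\ref{pqcd}).

\section{\label{iii}Three-point functions at large momentum transfer}
\subsection{Reduction to two-point functions}
Let $j_\mu$ be the electromagnetic current and $q=p-p'$. Choose a lightlike vector $\eta$ with $\eta p=\eta p'=1$.
Contracting all indices with $\eta$ selects the structures $p_\mu$, $p_\mu p_\alpha$, and $p_\mu p_\alpha p_\beta$ used in
Ref.~\cite{lm}. With $\tilde J_P=j^5$ and $\tilde J_A=-i\eta^\alpha j^5_\alpha$, the double spectral densities are
\begin{eqnarray}
\label{Delta}
\Delta_{XY}(s,s',Q^2)=\frac12\sum_{H,H'}(2\pi)^6\delta^4(p-p_H)\,\delta^4(p'-p_{H'})\,
\langle0|\tilde J_Y|H'\rangle\langle H'|\eta^\mu j_\mu|H\rangle\langle H|\tilde J_X^\dagger|0\rangle .
\end{eqnarray}
We study
\begin{eqnarray}
\Gamma_{XY}(Q^2)=\int ds\,ds'\,w(s)\,w'(s')\,\Delta_{XY}(s,s',Q^2)
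\end{eqnarray}
for two fixed weights of the form (\ref{weight}); a prime on $R$ or $\chi$ will refer to $w'$. Without cuts,
$\Gamma_{XY}$ is the doubly Borel-transformed correlator. The pion double pole contributes
\begin{eqnarray}
\label{poles}
\Gamma^\pi_{PP}=\frac{\Sigma^2}{f_\pi^2}F_\pi,\qquad \Gamma^\pi_{AP}=\Sigma F_\pi,\qquad
\Gamma^\pi_{AA}=f_\pi^2F_\pi\qquad(m=0).
\end{eqnarray}

We use factorization in its operator form \cite{er,lb,scet}. Between states $H$ and $H'$ of fixed masses and $u\bar d$
flavour, the current $j_\mu$ equals, at leading power in $1/Q$, a sum of products of two colour-singlet twist-two quark
bilinears. One bilinear acts on $H$ and the other on $H'$. Each is of vector, axial, or transversity type, and the
coefficient functions do not depend on the states. The axial--axial term is
\begin{eqnarray}
\label{fact}
\frac{(p+p')_\mu}{Q^2}\,{\cal T}(\Phi_H,\Phi^*_{H'}),\qquad
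{\cal T}(f,g)=\int_0^1dx\,dy\,f(x;Q)\,T(x,y)\,g(y;Q).
\end{eqnarray}
On symmetric functions $T=8\pi\alpha_s(Q)/(9xy)+O(\alpha_s^2)$, so that
\begin{eqnarray}
\label{kernel}
{\cal T}(f,g)=8\pi\alpha_s(Q)\sum_{n,k}f_ng_k\left[1+t_{nk}\frac{\alpha_s(Q)}{\pi}+\cdots\right],\qquad
F_\pi=\frac{f_\pi^2}{Q^2}\,{\cal T}(\varphi_\pi,\varphi_\pi).
\end{eqnarray}
The kernel is known through next-to-next-to-leading order \cite{nnlo}. The only higher-order number we need is
$t_{00}=79/12$ \cite{mnp,nnlo}. For a weight without a cut we make the usual assumption that the power corrections grow at
most polynomially with $s$ and $s'$. For finite $s_c$ this assumption is not needed.

Let us insert the factorized current into Eq.~(\ref{Delta}). Take lightlike vectors $z$ and $z'$ in the plane of $p$ and
$p'$, with $zp=z'p'=1$ and $zp',\,z'p=O(1/Q^2)$. Then $\eta=z+z'+\eta_\perp$ up to relative corrections $O(1/Q^2)$, and
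$\eta^2=0$ implies $|\eta_\perp|=O(1/Q)$. Boosting to the rest frame of $H$ shows that the contractions of
$\langle H|j^{5\dagger}_\alpha|0\rangle$ with $z$, $\eta_\perp$, and $z'$ are of order $1$, $1/Q$, and $1/Q^2$,
respectively. We may therefore replace $\tilde J_A$ by $J_A$, built with $z$ for $H$ and with $z'$ for $H'$.

The sums over $H$ and $H'$ now separate. In each of them the transversity bilinear carries a free transverse index and
gives zero by rotational invariance about the collision axis. The vector bilinear gives zero by parity, since no
pseudoscalar can be formed from $p$ and $z$. Only the term (\ref{fact}) remains, and the two sums are the densities
(\ref{rho}). Up to power corrections,
\begin{eqnarray}
\label{factG}
\Delta_{XY}=\frac{1}{Q^2}\,{\cal T}\!\left(\rho^X(s),\rho^Y(s')\right),\qquad
\Gamma_{XY}=\frac{1}{Q^2}\,{\cal T}(R^X,R'^Y).
\end{eqnarray}
The argument also applies to quark and gluon states, so Eq.~(\ref{factG}) holds for the perturbative densities by
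themselves.

Substituting Eq.~(\ref{split}), we obtain a relation valid to all orders in $\alpha_s$:
\begin{eqnarray}
\label{allorders}
\Gamma_{XY}=\frac{F_\pi}{f_\pi^2}\left[R_0^XR_0'^Y+
\frac{R_0'^Y\,{\cal T}(\chi^X,\varphi_\pi)+R_0^X\,{\cal T}(\varphi_\pi,\chi'^Y)+{\cal T}(\chi^X,\chi'^Y)}
{{\cal T}(\varphi_\pi,\varphi_\pi)}\right].
\end{eqnarray}
In the first term every radiative correction to the hard kernel has been absorbed into $F_\pi$. To estimate the others we
use Eqs.~(\ref{decay}), (\ref{tail}), and (\ref{kernel}), together with $a_{n\ge2}(Q)=O(\alpha_s^{\nu_2})$. They give
${\cal T}(\chi,\varphi_\pi)/{\cal T}(\varphi_\pi,\varphi_\pi)=\chi_2(Q)+O(\alpha_s^{\nu_4})$, while the term quadratic in
$\chi$ is $O(\alpha_s^{2\nu_2})$. Hence
\begin{eqnarray}
\label{master}
\Gamma_{XY}(Q^2)=\frac{F_\pi(Q^2)}{f_\pi^2}
\left[R_0^XR_0'^Y+\chi_2^X(Q)\,R_0'^Y+R_0^X\,\chi_2'^Y(Q)+O\!\left(\alpha_s^{\nu_4}(Q)\right)\right].
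\end{eqnarray}
The bracket tends to the product of the two ordinary 2-point sum rules.

\subsection{\boldmath $\langle PVP\rangle$}
For $m=0$ the Ward identity (\ref{ward}) turns the first term of Eq.~(\ref{master}) into the pion double pole
(\ref{poles}). This proves Eq.~(\ref{main}), and with Eq.~(\ref{pqcd})
\begin{eqnarray}
\label{limitPP}
\lim_{Q^2\to\infty}\frac{Q^2\,\Gamma_{PP}(Q^2)}{\alpha_s(Q)}=32\pi\langle\bar\psi\psi\rangle^2 .
\end{eqnarray}
The limit is independent of both Borel masses and both cuts, so the pion is isolated without any continuum subtraction.
The right-hand side is the exact square of the two-quark condensate, one factor coming from the Ward identity in each
channel. It holds whether or not the four-quark condensate factorizes.

The error term in Eq.~(\ref{main}) cannot be improved. For equal large Borel masses and no cuts,
Eqs.~(\ref{RnP}), (\ref{split}), (\ref{decay}), and (\ref{master}) give
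\begin{eqnarray}
\label{sharp}
\frac{\Gamma_{PP}}{\Gamma^\pi_{PP}}=1+\left[\frac{14}{3}-2a_2(M)+O(\alpha_s(M))\right]
\left(\frac{\alpha_s(Q)}{\alpha_s(M)}\right)^{50/81}+O\!\left(\alpha_s^{364/405}(Q)\right).
\end{eqnarray}
Since $a_2(M)\to0$, the coefficient is nonzero for all sufficiently large $M$. This term is the summed contribution of the
transitions between the pion and the heavier pseudoscalar states.

Equation (\ref{factG}) also explains the two-loop finding of Ref.~\cite{boP}. In massless perturbation theory $\rho^P$
vanishes identically, so the perturbative double spectral density has no $1/Q^2$ term at any order in $\alpha_s$.

For $m>0$ the limit is still explicit. Separating the pion in $\rho_0^P=2m\,{\rm Im}\,\Pi_5/(\pi s)$ and taking $w'=w$, we
find
\begin{eqnarray}
\label{massive}
\lim_{Q^2\to\infty}\frac{\Gamma_{PP}}{\Gamma_{PP}^\pi}=(1+\delta)^2,\qquad
\delta=\frac{4m^2}{f_\pi^2m_\pi^2}\int_{9m_\pi^2}^\infty\frac{ds}{\pi s}\,\frac{w(s)}{w(m_\pi^2)}\,{\rm Im}\,\Pi_5(s).
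\end{eqnarray}
The admixture $\delta$ is non-negative and of order $m$. A narrow excited state $\pi'$ contributes to it
$f_{\pi'}^2m_{\pi'}^2w(m_{\pi'}^2)/[f_\pi^2m_\pi^2w(m_\pi^2)]$.

\subsection{\boldmath The coefficient of $\langle\bar\psi\psi\rangle^2$: from $8\pi/9$ to $32\pi$}
We have seen that the excited states below any fixed mass contribute only $o(\alpha_s/Q^2)$ in the chiral limit. They
cannot make up the difference between Eq.~(\ref{limitPP}) and the coefficient found in Ref.~\cite{lm}, where the limit
$M\to\infty$ was taken first. We now show where that coefficient comes from.

Set $m=0$, take equal Borel masses and no cuts, and write $R^P(x;M)=\Sigma\,r(x)$, so that $\int_0^1dx\,r=1$. To
leading-logarithmic accuracy, Eqs.~(\ref{tau}) and (\ref{factG}) with $\mu_0=M$ give
\begin{eqnarray}
\label{LL}
Q^2\Gamma_{PP}=\frac{32\pi}{9}\alpha_s(Q)\langle\bar\psi\psi\rangle^2\left[\int_0^1dx\,r(x)K(x,\tau)\right]^2,\qquad
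K(x,\tau)=\sum_n(2n+3)\,e^{-\tau h_n}c_n(x).
\end{eqnarray}
Here $c_n(x)=C_n^{3/2}(2x-1)/C_n^{3/2}(1)$, so that $|c_n|\le1$ and $c_n(0)=c_n(1)=1$.

Without evolution, $K(x,0)=1/(2x)+1/(2\bar x)$. At each end point of the local-condensate profile (\ref{deltas}) one of
these two terms is singular, because the exchanged gluon is no longer hard. The other term equals $1/2$. It describes a
gluon carrying the entire momentum $q$, as in the two diagrams evaluated in Ref.~\cite{lm}. Keeping only this term gives
$\frac{32\pi}{9}(\frac12)^2=\frac{8\pi}{9}$, which is precisely their result. For $\tau\to\infty$, on the other hand,
$K\to3$. The missing factor is thus $36=6^2$.

The two regimes are connected by the function
\begin{eqnarray}
\label{I}
I(\tau)=\sum_n(2n+3)\,e^{-\tau h_n}.
\end{eqnarray}
Put $\lambda=n+3/2$ and $\kappa=\gamma_E-3/4$. From $\psi(\lambda+1/2)=\ln\lambda+1/(24\lambda^2)+O(\lambda^{-4})$ we get
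\begin{eqnarray}
\label{hexp}
h_n=\ln\lambda+\kappa-\frac{11}{24\lambda^2}+O(\lambda^{-4}),\qquad
e^{-\tau h_n}=e^{-\kappa\tau}\lambda^{-\tau}\left[1+\frac{11\tau}{24\lambda^2}+\tau\,O(\lambda^{-4})\right],
\end{eqnarray}
uniformly for $\tau$ in compact sets. The series (\ref{I}) therefore converges for ${\rm Re}\,\tau>2$. There $K$ is
continuous in $x$, and $K(0,\tau)=I(\tau)$. For even $n$ one has $\sum_n\lambda^{-b}=2^{-b}\zeta(b,3/4)$, with $\zeta$ the
Hurwitz function. Summing Eq.~(\ref{hexp}) thus yields the continuation
\begin{eqnarray}
\label{cont}
I(\tau)=e^{-\kappa\tau}\left[2^{2-\tau}\zeta\!\left(\tau-1,\tfrac34\right)
+\frac{11}{24}\,2^{-\tau}\,\tau\,\zeta\!\left(\tau+1,\tfrac34\right)+\tau\,S(\tau)\right],
\end{eqnarray}
where $S$ is analytic for ${\rm Re}\,\tau>-2$. The only singularity of $I$ in this half-plane is a simple pole at $\tau=2$
with residue $e^{-2\kappa}$. At $\tau\to0$ we use $\zeta(-1,3/4)=1/96$ and $\tau\zeta(1+\tau,3/4)\to1$. At
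$\tau\to\infty$ only the term $n=0$ of Eq.~(\ref{I}) survives. Therefore
\begin{eqnarray}
\label{values}
I(0)=\frac1{24}+\frac{11}{24}=\frac12,\qquad I(\infty)=3 .
\end{eqnarray}

It remains to show that the continued function actually occurs in Eq.~(\ref{LL}). For this we expand
\begin{eqnarray}
(x\bar x)^{\tau/2-1}=\sum_n(2n+3)\,b_n(\tau)\,c_n(x),\qquad
b_n(\tau)=2\int_0^1dx\,(x\bar x)^{\tau/2}C_n^{3/2}(2x-1).
\end{eqnarray}
For ${\rm Re}\,\tau>0$ this series and the one for $K$ converge in the mean with weight $x\bar x$. For $n=2l$ one has
$c_n={}_2F_1(-l,l+\frac32;2;4x\bar x)$. Termwise integration and Saalsch\"utz's formula give
\begin{eqnarray}
\label{bn}
b_{2l}(\tau)=2^{1-\tau}\,\frac{\Gamma(1+\frac\tau2)}{\Gamma(1-\frac\tau2)}\,
\frac{\Gamma(l+\frac32)\,\Gamma(l+1-\frac\tau2)}{\Gamma(l+1)\,\Gamma(l+\frac32+\frac\tau2)}
=2\,\frac{\Gamma(1+\frac\tau2)}{\Gamma(1-\frac\tau2)}\,\lambda^{-\tau}\left[1+O(\lambda^{-2})\right].
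\end{eqnarray}
In the last step we used $\Gamma(u+\frac12+b)/\Gamma(u+\frac12-b)=u^{2b}[1+O(u^{-2})]$ with $u=\lambda/2$. Now define $D$ by
\begin{eqnarray}
\label{Ksplit}
K(x,\tau)=E(\tau)\,(x\bar x)^{\tau/2-1}+D(x,\tau),\qquad
E(\tau)=\frac{e^{-\kappa\tau}}{2}\,\frac{\Gamma(1-\frac\tau2)}{\Gamma(1+\frac\tau2)} .
\end{eqnarray}
By Eqs.~(\ref{hexp}) and (\ref{bn}), the coefficient of $c_n$ in $D$ is $O(\lambda^{-1-{\rm Re}\,\tau})$. So $D$ is
continuous on $0\le x\le1$, and analytic in the strip $0<{\rm Re}\,\tau<4$ with the point $\tau=2$ removed. For $2<\tau<4$
the first term of Eq.~(\ref{Ksplit}) vanishes at the end points, whence $D(0,\tau)=D(1,\tau)=I(\tau)$. By analyticity
this equality holds in the whole punctured strip.\footnote{End-point powers generated by evolution were studied for
singular amplitudes in Ref.~\cite{rt}. A ratio of $\Gamma$ functions like the one in $E(\tau)$ is familiar from the
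evolution of the $B$-meson amplitude \cite{ln}.}

Let $r$ be any normalized profile, with $\int_0^1dx\,|r|$ bounded, which concentrates at the end points with a width
$\epsilon\to0$. For vacuum quarks of virtuality $\Lambda^2$ one has $\epsilon\sim\Lambda^2/M^2$ \cite{rad}. For $\tau$ in the
punctured strip we have shown that
\begin{eqnarray}
\label{two}
\int_0^1dx\,r(x)K(x,\tau)=E(\tau)\int_0^1dx\,r(x)(x\bar x)^{\tau/2-1}+I(\tau)+o(1),
\end{eqnarray}
provided the integral on the right converges. The first term depends on the profile and scales as $\epsilon^{\tau/2-1}$.
It dominates for $\tau<2$, whereas for every $\tau>2$ the left-hand side tends to $I(\tau)$. At $\tau=2$ the function $E$
has a pole with residue $-e^{-2\kappa}$, which cancels the pole of $I$.

The profile-independent part of Eq.~(\ref{LL}) is therefore $\alpha_s\langle\bar\psi\psi\rangle^2$ times
\begin{eqnarray}
\label{interp}
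\frac{32\pi}{9}I^2(\tau)\;\to\;
\left\{\begin{array}{ll}8\pi/9,&\quad\tau\to0,\\ 32\pi,&\quad\tau\to\infty.\end{array}\right.
\end{eqnarray}
The OPE coefficient of Ref.~\cite{lm} is the value of this function without evolution, and the pion double pole is its
fully evolved value. Note that $\tau=2$ corresponds to $\alpha_s(M)/\alpha_s(Q)=e^{27/8}\approx29$, far outside the range
of a fixed-order calculation.

\subsection{\boldmath $\langle AVP\rangle$}
For $m=0$, Eqs.~(\ref{ward}), (\ref{poles}), and (\ref{master}) give
\begin{eqnarray}
\label{AP}
\Gamma_{AP}(Q^2)=\frac{R_0^A}{f_\pi^2}\,\Gamma^\pi_{AP}(Q^2)\left[1+O\!\left(\alpha_s^{50/81}(Q)\right)\right].
\end{eqnarray}
The share of the pion in this correlator tends to $f_\pi^2/R_0^A$, its share in the 2-point sum rule for $f_\pi$. Any
continuum subtraction which isolates the pion in $\langle AA\rangle$ therefore isolates it here as well. None is needed in
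the pseudoscalar channel. Without a cut, Eq.~(\ref{svzsr}) yields
\begin{eqnarray}
\label{limitAP}
\lim_{Q^2\to\infty}\frac{Q^2\,\Gamma_{AP}(Q^2)}{\alpha_s(Q)}=-16\pi\langle\bar\psi\psi\rangle R_0^A
=-\frac{4}{\pi}\langle\bar\psi\psi\rangle
\left[M^2\left(1+\frac{\alpha_s(M)}{\pi}+\cdots\right)+\frac{\pi\langle\alpha_sGG\rangle}{3M^2}+O(1/M^4)\right],
\end{eqnarray}
where $M$ is the Borel mass of the axial channel.

The term $\alpha_s\langle\bar\psi\sigma G\psi\rangle/Q^2$ proposed in Ref.~\cite{lm} is absent from this limit to all
orders. It cannot come from $R_0^P$, which is exact. Nor can it come from $R_0^A$, whose OPE for massless quarks contains
no chirality-flipping quark bilinear. Whatever its fixed-order coefficient, the mixed condensate enters
Eq.~(\ref{allorders}) only through $\chi^P$, and is suppressed by at least $\alpha_s^{50/81}(Q)$. The pion is thus tied to
$\langle\bar\psi\psi\rangle$ at large $Q^2$, just as it is at $Q^2=0$.

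As a check, keep only the pion in the pseudoscalar channel of Eq.~(\ref{factG}), and use the lowest-order density
(\ref{rhopert}) in the axial channel. Then
\begin{eqnarray}
\frac{\Gamma_{AP}}{\Sigma}=\frac{C_F\alpha_s}{2\pi Q^2}\int ds\,w(s)\int_0^1\frac{dx}{x}\,\varphi_\pi(x),
\end{eqnarray}
which is the large-$Q^2$ limit of the light-cone sum rule of Ref.~\cite{bkm}.

\subsection{\boldmath $\langle AVA\rangle$}
We first apply Eq.~(\ref{factG}) to the perturbative densities at fixed order. At order $\alpha_s^2$ there are two
contributions. The correction $t_{00}$ to the kernel acts on the lowest-order densities, which contain only the harmonic
$n=0$. The lowest-order kernel acts on the correction to the inverse moment (\ref{moments}), once in each channel. Since
$79/12+2\cdot5/3=119/12$, we obtain at fixed $s$ and $s'$
\begin{eqnarray}
\label{threeloop}
\Delta^{\rm pert}_{AA}(s,s',Q^2)=\frac{\alpha_s(Q)}{2\pi^3Q^2}
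\left[1+\frac{119}{12}\,\frac{\alpha_s(Q)}{\pi}+O(\alpha_s^2)\right]+\mbox{power corrections}.
\end{eqnarray}
The first term agrees with the explicit two-loop calculation \cite{boA,lm}. The second is the leading large-$Q^2$ term of
the three-loop density. Logarithms of $Q^2/s$ first appear in the bracket at the next order.

Next, we sum these logarithms. The density $\rho^A_{\rm pert}$ is computed to any chosen order at a fixed scale $\mu_0$
and then evolved to $\mu=Q$. The duality interval $s_0$ and the effective threshold $s_{\rm eff}(Q^2)$ are defined by
\cite{isnr,blm,balm}
\begin{eqnarray}
\label{ld}
f_\pi^2=\int_0^{s_0}ds\,\rho^A_{0,\rm pert}(s),\qquad
f_\pi^2F_\pi(Q^2)=\int_0^{s_{\rm eff}}\!ds\int_0^{s_{\rm eff}}\!ds'\,\Delta^{\rm pert}_{AA}(s,s',Q^2).
\end{eqnarray}
The vector Ward identity gives $s_{\rm eff}(0)=s_0$ \cite{lm}. At large $Q^2$ we use Eq.~(\ref{master}) for the
perturbative densities, with $w=w'=\theta(s_{\rm eff}-s)$. The form factor cancels from the second relation
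(\ref{ld}), which becomes
\begin{eqnarray}
f_\pi^2=R_0^A+\chi_2^A(Q)+O\!\left(\alpha_s^{\nu_4}(Q)\right).
\end{eqnarray}
As a function of the cut, $R_0^A$ equals $f_\pi^2$ at $s_0$ and has the positive derivative $\rho^A_{0,\rm pert}$.
Expanding about $s_0$ and using $\chi_2^A=R_2^A-a_2R_0^A$, we find
\begin{eqnarray}
\label{seff}
s_{\rm eff}(Q^2)=s_0+\frac{f_\pi^2}{\rho^A_{0,\rm pert}(s_0)}\left[a_2(Q)-a_2^{\rm LD}(Q)\right]
+O\!\left(\alpha_s^{\nu_4}(Q)\right),\qquad
a_2^{\rm LD}=\frac1{f_\pi^2}\int_0^{s_0}ds\,\rho^A_{2,\rm pert}.
\end{eqnarray}
In particular, at every order in $\alpha_s(\mu_0)$,
\begin{eqnarray}
\label{equal}
s_{\rm eff}(\infty)=s_{\rm eff}(0)=s_0 .
\end{eqnarray}
This supplies the condition that was missing in Ref.~\cite{blm}. Evolution removes all twist-two operators except the
axial current, and so forces the 3-point duality interval to coincide with the 2-point one.

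The value $s_{\rm eff}(\infty)=4\pi^2f_\pi^2$ of Refs.~\cite{blm,balm} belongs to the two-loop truncation. Beyond it the
limit is $4\pi^2f_\pi^2/[1+\alpha_s(\mu_0)/\pi+\cdots]$ with $\mu_0^2\sim s_0$, and this correction does not disappear as
$Q$ grows. Keeping the lowest order in $\alpha_s(\mu_0)$ in each term of Eq.~(\ref{seff}), and using
Eq.~(\ref{moments}), we obtain the law of approach
\begin{eqnarray}
\label{approach}
\frac{s_{\rm eff}(Q^2)}{s_0}-1\simeq\left[a_2(\mu_0)-\frac{7\alpha_s(\mu_0)}{18\pi}\right]
\left(\frac{\alpha_s(Q)}{\alpha_s(\mu_0)}\right)^{50/81}.
\end{eqnarray}
Local duality is therefore exact at infinite momentum transfer, but its error decreases only as a fractional power of
$1/\ln Q^2$.

\section{\label{iv}Summary and results}
We considered the 3-point correlators of the electromagnetic current with pseudoscalar and axial currents, for
$Q^2\to\infty$ at fixed Borel masses or continuum cuts. Given leading-power factorization, each of them tends to
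$F_\pi/f_\pi^2$ times two 2-point sum rules, Eq.~(\ref{master}). The approach to this limit is logarithmic, and we make no
claim that it is reached at experimentally accessible $Q^2$. The consequences are the following.
\begin{itemize}
\item
In the chiral limit the pion alone saturates $\langle PVP\rangle$, which tends to
$32\pi\alpha_s\langle\bar\psi\psi\rangle^2/Q^2$ for all Borel masses. The remaining states are suppressed by
$\alpha_s^{50/81}(Q)$, with the coefficient (\ref{sharp}). For massive quarks their limiting share is given by
Eq.~(\ref{massive}). The massless perturbative double spectral density has no $1/Q^2$ term at any order.
\item
The OPE coefficient $8\pi/9$ of Ref.~\cite{lm} and the pQCD coefficient $32\pi$ are the values at $\tau=0$ and
$\tau=\infty$ of one function, Eq.~(\ref{interp}). It is the part of the leading-logarithmic result which does not depend
on the momentum distribution of the vacuum quarks.
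\item
The limit of $\langle AVP\rangle$ is proportional to the quark condensate times the 2-point sum rule for $f_\pi$,
Eq.~(\ref{limitAP}). It does not involve the mixed condensate. The pion is isolated by the same continuum subtraction as in
$\langle AA\rangle$.
\item
For $\langle AVA\rangle$ we obtained the three-loop $1/Q^2$ term (\ref{threeloop}) of the double spectral density. The
effective threshold of the local-duality sum rule tends to the 2-point duality interval at every order, according to
Eq.~(\ref{seff}).
\end{itemize}

\end{document}
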